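# Explicit rank-metric codes with optimal list size, and with nearly optimal aspect ratio

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mahdavifar and Vardy list decode rank-metric codes of rate $R$ up to radius $1-R-\varepsilon$, with exponentially large lists. The best explicit codes since then have list size $q^{O(1/\varepsilon^4)}$ and aspect ratio $\Theta(1/\varepsilon^2)$. We give three explicit, efficiently decodable linear constructions over every finite field. The first approaches the generalized Singleton bound; its list size $\lceil(1-R)/\varepsilon\rceil$ is within one of optimal. The second has aspect ratio $O(\varepsilon^{-1}\log\varepsilon^{-1})$, which is optimal up to the logarithm. The third passes the unique decoding radius at aspect ratios arbitrarily close to 1, answering a question of Xing and Yuan.

## 1. Introduction

Let $F=\mathbb F_q$. A rank-metric code $\mathcal C$ is a set of $F$-linear maps $X\to Z$, where $\dim X=n\le m=\dim Z$. Its *rate* is $\log_q|\mathcal C|/(nm)$ and its *aspect ratio* is $m/n$. List decoding at radius $\rho$ means finding, for a given $Y$, all $C\in\mathcal C$ with $\operatorname{rk}(Y-C)\le\rho n$.

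The field and the parameters $R,\rho,\varepsilon,\eta,L,c$ are fixed as $n$ grows. *Explicit* and *efficient* refer to deterministic time polynomial in $n$.

### Previous results

Two limits apply to all codes as $n\to\infty$.

- List size $L$ forces $\rho\le\frac{L}{L+1}(1-R)$. This is the generalized Singleton bound [ST]. It applies because rank distance is at most the Hamming distance on columns.
- Polynomial list size forces $R\le(1-\rho)(1-\rho n/m)$ [D]. Thus radius $\rho=1-R-\varepsilon$ requires $m/n\ge\rho(1-\rho)/\varepsilon$.

The following table compares results at radius $1-R-\varepsilon$.

| Code | Explicit | Efficient decoder | List size | $m/n$ |
|---|---|---|---|---|
| Folded Gabidulin [MV] | yes | no | exponential in $n$ | $\mathrm{poly}(1/\varepsilon)$ |
| Random [D] | no | no | $O(1/\varepsilon)$ | $O(1/\varepsilon)$ |
| Random Gabidulin [GXYZ, RG] | no | no | $O(1/\varepsilon)$ | $O(1/\varepsilon^2)$ |
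| Gabidulin subcodes [GX] | no | yes | $O(1/\varepsilon)$ | $O(1/\varepsilon^2)$ |
| Gabidulin subcodes [GWX] | yes | yes | $q^{O(1/\varepsilon^4)}$ | $O(1/\varepsilon^2)$ |
| **Theorem 1** | yes | yes | $\lceil(1-R)/\varepsilon\rceil$ | $O_\varepsilon(1)$ |
| **Corollary 3** | yes | yes | $q^{\tilde O(1/\varepsilon^2)}$ | $O(\varepsilon^{-1}\log\varepsilon^{-1})$ |
| **Corollary 3** | no | yes | $\lceil 2/\varepsilon\rceil$ | $O(\varepsilon^{-1}\log\varepsilon^{-1})$ |

For certain $q$ and integer aspect ratios $c$, Xing and Yuan [XY] explicitly and efficiently approach the rate
$$\max_{1\le s\le c}\ \frac{c-s+1}{c}\Bigl(1-\rho\bigl(1+\tfrac1s\bigr)\Bigr).\tag{1}$$
They pose two problems. The first is to reach radius $1-R-\varepsilon$ explicitly and efficiently with $m/n=O(1/\varepsilon)$. The second is to pass the radius $(1-R)/2$ for any given constant $m/n>1$. Liu, Xing and Yuan [LXY] solve the second for aspect ratios down to $3/2$.

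### New results

**Theorem 1 (optimal list size).** Fix $q$, an integer $L\ge1$, and $R,\varepsilon>0$ with $R+\varepsilon<1$. For every $n$ there is an explicit $F$-linear code of rate at least $R$, with $m/n\le(2L/\varepsilon)^{O(L/\varepsilon)}$, such that
$$\sum_{i=0}^{\ell}\operatorname{rk}(Y-C_i)\ \ge\ \ell(1-R-\varepsilon)n$$
for all $\ell\le L$, all $Y$, and all distinct codewords $C_0,\dots,C_\ell$. At any radius below $\frac L{L+1}(1-R-\varepsilon)$, the list therefore has size at most $L$. It can be found in time $q^{L-1}\mathrm{poly}(n)$.

Taking $L=\lceil(1-R)/\varepsilon\rceil$, with $\varepsilon^2/4$ in place of $\varepsilon$, gives the entry in the table. The generalized Singleton bound requires list size at least $L-1$ at that radius.

**Theorem 2 (aspect ratio $c$).** Fix $q$, an integer $c\ge2$, and $\rho,\eta\in(0,1)$. Let $H_c=\sum_{s=1}^c1/s$. For all large $n$ there are explicit $F$-linear codes with $m=cn$, efficiently list decodable at radius $\rho$, with each of the following sets of parameters.

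(a) List size $q^{O(c^5/\eta)}$ and rate at least
$$\frac1c\sum_{s=1}^c\max\Bigl\{0,\,1-\rho\bigl(1+\tfrac1s\bigr)\Bigr\}-\eta\ \ \ge\ \ 1-\rho-\frac{\rho H_c}{c}-\eta .$$

(b) List size at most $q^{c^2\log_2c}$ and rate at least $1-\rho-\rho(2+3\log_2c)/c-6/n$.

The summands in (a) are nondecreasing in $s$, so their average is at least (1). Part (a) passes the unique decoding radius at *every* rate. For $c=2$ it approaches radius at least $\frac47(1-R)$, whereas (1) passes $(1-R)/2$ only when $R<1/5$.

**Corollary 3.** Fix $q$ and $R,\varepsilon>0$ with $R+\varepsilon<1$. For large $n$ there are explicit linear codes of rate at least $R$, with $m/n=O(\varepsilon^{-1}\log(2/\varepsilon))$, efficiently list decodable at radius $1-R-\varepsilon$ with list size $q^{O(\varepsilon^{-2}\log^3(2/\varepsilon))}$. A nonlinear Monte Carlo version has list size $\lceil2/\varepsilon\rceil$.

**Theorem 4 (nearly square matrices).** Fix $q$. Let $n<m<2n$, put $\mu=\min(m-n,\,2n-m)$, and let $k\le\mu$ be a positive even integer. There is an explicit $F$-linear code of dimension $k\mu/2$ that is efficiently list decodable, with list size 3, from errors of rank at most
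$$\frac n2+\frac{m-n-7k}{6}.$$

For fixed $m/n\in(1,2)$, take $k$ to be a small constant fraction of $n$. The rate is then bounded away from zero and the radius exceeds $1/2$. Adding zero rows handles larger aspect ratios. This solves the second problem of [XY].

Corollary 3 solves their first problem up to a logarithmic factor, which we do not remove. We also leave open the square case, and the explicit construction of one code with both optimal list size and nearly optimal aspect ratio.

## 2. Preliminaries

Let $K=\mathbb F_{q^N}$; it can be constructed in deterministic polynomial time [Sh]. Let $\tau$ be the automorphism $x\mapsto x^q$. The ring $K[\tau]$, with $\tau a=a^q\tau$, is the ring of linearized polynomials, and it acts on $K$. Coefficients may be written on either side of the powers of $\tau$. The ring has a division ring of fractions $\mathbb D$ [O]. The left row rank of a matrix over $\mathbb D$ equals its right column rank.

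We use three standard facts.

**(F1)** A nonzero $f\in K[\tau]$ has kernel of $F$-dimension at most $\deg f$. Hence every $F$-linear map $K\to K$ is represented by a unique $f$ of degree less than $N$.

**(F2)** Requiring a row $Q\in K[\tau]^\ell$ to vanish on a $w$-dimensional $F$-subspace of $K^\ell$ imposes at most $w$ linear conditions over $K$, with $K$ acting on the left.

**(F3)** Let $U$ be a linear space of finite sequences of vectors. Its $i$-th *leading space* consists of the $i$-th entries of those sequences whose earlier entries vanish. The dimensions of the leading spaces sum to $\dim U$.

## 3. From supports to list size

For a space $W$ of maps $X\to Z$, let $W(X)$ be the sum of their images. The next lemma is a rank-metric counterpart of the theorem of Chen and Zhang [CZ] that subspace designs give optimal list sizes in the Hamming metric. In place of their counting over coordinates, we filter by polynomial degree.

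**Lemma 5.** Let $C_0,\dots,C_\ell:X\to Z$ be distinct, and let $W=\operatorname{span}\{C_i-C_0\}$. Suppose $\dim W'(X)\ge\Delta\dim W'$ for every subspace $W'\subseteq W$. Then $\sum_i\operatorname{rk}(C_i-Y)\ge\ell\Delta$ for every $Y$.

*Proof.* Choose a basis $B_1,\dots,B_d$ of $W$ and write $C_i=C_0+\sum_ja_{ij}B_j$. The points $a_i\in F^d$ are distinct. Let $T_j=\operatorname{diag}(a_{0j},\dots,a_{\ell j})$. The sum to be bounded is the rank of the block diagonal map
$$\Phi=I\otimes(C_0-Y)+\sum_jT_j\otimes B_j:\quad F^{\ell+1}\otimes X\to F^{\ell+1}\otimes Z .$$
Define
$$P_e=\Bigl\{p\in F^{\ell+1}:\ \sum_ig(a_i)p_i=0\text{ for all polynomials }g\text{ of total degree}<e\Bigr\}.$$
Then $P_0=F^{\ell+1}$, $\dim P_1=\ell$, and $P_e=0$ for large $e$. Put $G_e=P_e/P_{e+1}$.

Let $e\ge1$. We have $T_jP_e\subseteq P_{e-1}$. Moreover, a vector $p\in P_e$ lies in $P_{e+1}$ if and only if $T_jp\in P_e$ for all $j$. So the induced maps $\bar T_j:G_e\to G_{e-1}$ have zero common kernel.

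The map $\Phi$ sends $P_e\otimes X$ into $P_{e-1}\otimes Z$. In bases adapted to these filtrations it is block triangular, with diagonal blocks
$$\Phi_e=\sum_j\bar T_j\otimes B_j:\quad G_e\otimes X\to G_{e-1}\otimes Z .$$
The term $I\otimes(C_0-Y)$ does not contribute, since it sends $P_e\otimes X$ into $P_e\otimes Z$. Hence $\operatorname{rk}\Phi\ge\sum_{e\ge1}\operatorname{rk}\Phi_e$.

Fix a basis of $G_{e-1}$. The map $\iota(p)=\sum_j\bar T_jp\otimes B_j$ embeds $G_e$ in a space of sequences of elements of $W$. The vector $\Phi_e(p\otimes x)$ is the sequence $\iota(p)$ evaluated at $x$. If $W_i$ is the $i$-th leading space of $\iota(G_e)$, then the $i$-th leading space of the image of $\Phi_e$ contains $W_i(X)$. By (F3),
$$\operatorname{rk}\Phi_e\ge\sum_i\dim W_i(X)\ge\Delta\dim G_e .$$
Summing over $e\ge1$ gives $\operatorname{rk}\Phi\ge\Delta\dim P_1=\ell\Delta$. ∎

## 4. Proof of Theorem 1

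Mahdavifar and Vardy fold a Gabidulin code along multiplication by a field element $\gamma$. We fold along both $\gamma$ and $\tau$. This requires a space of operators, of bounded dimension, that is almost invariant under both. It is a linear analogue of a Følner set.

### 4.1 Construction

Let $K=F(\gamma)$ have degree $N$, to be chosen below. Put
$$b_0=\lceil3L/\varepsilon\rceil,\qquad b_1=b_0+L,\qquad \mathcal S=\{\gamma^a\tau^b:0\le a,b<L\}.$$
Let $A_d\subseteq K$ be the $F$-span of the monomials of degree at most $d$ in the elements $\gamma_b=\tau^{-b}(\gamma)$, $0\le b<b_1$. Then $1\le\dim A_d\le(d+1)^{b_1}$.

This growth is polynomial, so there is a least multiple $d=jL\ge0$ of $L$ with
$$\dim A_{d+L}\le(1+\varepsilon/3)\dim A_d .$$
Minimality gives $(1+\varepsilon/3)^j\le(jL+1)^{b_1}$, so $d\le(2L/\varepsilon)^{O(1)}$. Define $F$-subspaces of $K[\tau]$ by
$$\mathcal V=\bigoplus_{0\le b<b_0}\tau^bA_d,\qquad \mathcal U=\bigoplus_{0\le b<b_1}\tau^bA_{d+L},$$
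and let $v=\dim\mathcal V$ and $h=\dim\mathcal U$. Since $\gamma^a\tau^b=\tau^b\gamma_b^a$, we have
$$\mathcal S\mathcal V\subseteq\mathcal U,\qquad h\le(1+\varepsilon/3)^2v\le(1+\varepsilon)v.\tag{2}$$
Also $b_0\le v\le h\le h_0$ for an integer $h_0=(2L/\varepsilon)^{O(L/\varepsilon)}$ that depends only on $L$ and $\varepsilon$. We choose $N=(n+h_0+1)h_0$.

**Lemma 6.** One can efficiently find an $n$-dimensional $F$-subspace $X\subseteq K$ such that the map $\mathcal V\otimes_FX\to K$, $u\otimes x\mapsto u(x)$, is injective.

*Proof.* We use a standard argument for locally linearly dependent operators, going back to Amitsur. Suppose $X'$ has the property and $\dim X'<n$. Write $\mathcal VX'$ for the image of $\mathcal V\otimes X'$. Each $u\in\mathcal V$ induces a map $\bar u:K\to K/\mathcal VX'$. If $u\ne0$, then (F1) gives
$$\operatorname{rk}\bar u\ge N-b_0-(n-1)v>v^2.$$
It suffices to find $x$ for which $u\mapsto\bar u(x)$ is injective, and adjoin it to $X'$.

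Start with $x=0$. Suppose $\bar u_0(x)=0$ for some $u_0\neq0$. Choose a projection $\pi$ of $K/\mathcal VX'$ onto $\{\bar u(x):u\in\mathcal V\}$. The vectors $y$ with $\pi\bar u(y)=0$ for all $u\in\mathcal V$ form a subspace of codimension at most $v^2$. So one of them has $\bar u_0(y)\ne0$.

If $\bar u(x+y)=0$, applying $\pi$ gives $\bar u(x)=0$. Also $\bar u_0(x+y)\ne0$. Replacing $x$ by $x+y$ therefore strictly shrinks the kernel of $u\mapsto\bar u(x)$. After at most $v$ steps the kernel is zero. ∎

Fix this $X$ and a basis $u_1,\dots,u_h$ of $\mathcal U$. Let $k=\lceil Rnh\rceil\le N$. **The code** consists of the maps
$$C_f:X\to K^h,\qquad x\mapsto\bigl(f(u_1(x)),\dots,f(u_h(x))\bigr),$$
for $f\in K[\tau]$ with $\deg f<k$. Thus $m=hN\le3h_0^3n$. Put
$$\Delta=n-\frac{k-1}v .$$
By (2), $\Delta\ge(1-R-\varepsilon)n>0$.

### 4.2 Rate and list size

For $s=\gamma^a\tau^b\in\mathcal S$, put $f^{(s)}=\tau^{-b}fs$. This is an element of $K[\tau]$ of the same degree as $f$.

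**Lemma 7.** Let $1\le\ell\le L$, and let $f_1,\dots,f_\ell$ be $F$-linearly independent and of degree less than $k$. The matrix $(f_i^{(s)})$, with rows indexed by $s\in\mathcal S$, has rank $\ell$ over $\mathbb D$.

*Proof.* Scaling rows on the left does not change the rank, so consider the rows $\mathbf fs$, where $\mathbf f=(f_1,\dots,f_\ell)$. Write $\mathbf f=\sum_{j<k}\tau^jw_j$ with $w_j\in K^\ell$. Let $P$ be the $K$-span of the $w_j$.

Let $V_a$ be the left $\mathbb D$-span of $\mathbf f,\mathbf f\gamma,\dots,\mathbf f\gamma^{a-1}$. Since $V_{a+1}=V_1+V_a\gamma$, this chain is constant as soon as it fails to grow. Hence $V_\ell$ contains, for every $a\ge 0$, the row
$$\mathbf f\gamma^a=\sum_{j<k}(\gamma^{q^j})^a\,\tau^jw_j .$$
The elements $\gamma^{q^j}$ with $j<k$ are distinct. Inverting a Vandermonde matrix shows that $P\subseteq V_\ell$.

For $b<\ell$, the row space of our matrix contains $V_\ell\tau^b$. Since $w\tau^b=\tau^b\cdot\tau^{-b}(w)$, it contains
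$$P'=P+\tau^{-1}(P)+\dots+\tau^{-(\ell-1)}(P)\subseteq K^\ell .$$
The same chain argument shows that $P'$ is stable under $\tau^{-1}$. Its reduced echelon basis therefore has entries in $F$.

If $P'\ne K^\ell$, some nonzero $\lambda\in F^\ell$ is orthogonal to every $w_j$. Then $\sum_i\lambda_if_i=0$, a contradiction. So $P'=K^\ell$, and the row space is $\mathbb D^\ell$. ∎

**Lemma 8.** Under the same hypotheses, $\dim\sum_iC_{f_i}(X)\ge\ell\Delta$.

*Proof.* Let $T=\{(x_i)\in X^\ell:\sum_iC_{f_i}(x_i)=0\}$ and $\kappa=\dim T$. The dimension in question is $\ell n-\kappa$.

Let $T'\subseteq K^\ell$ be the span of the vectors $(u(x_1),\dots,u(x_\ell))$ with $u\in\mathcal V$ and $(x_i)\in T$. By Lemma 6, $\dim T'=v\kappa$. By (2), each row $(f_1^{(s)},\dots,f_\ell^{(s)})$ vanishes on $T'$. By Lemma 7, some $\ell$ of these rows are left independent.

Restrict the rows in $K[\tau]^\ell$ of degree less than $N$ to $T'$. By (F1), this is a surjection from a $K$-space of dimension $\ell N$ onto $\operatorname{Hom}_F(T',K)$, which has $K$-dimension $v\kappa$. The kernel contains all left combinations of the $\ell$ chosen rows with coefficients of degree at most $N-k$. These form a space of dimension $\ell(N-k+1)$. Hence $v\kappa\le\ell(k-1)$, as required. ∎

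The case $\ell=1$ shows that $f\mapsto C_f$ is injective. The rate is therefore $kN/(nhN)\ge R$. Lemmas 5 and 8 give the inequality in Theorem 1.

### 4.3 Decoding

We use linear interpolation as in [MV], but keep all interpolants. Let $t<\frac L{L+1}\Delta$ be the bound on the error rank. Put $D=(n-t)v$, so that $D-k+1=v(\Delta-t)>0$.

Extend the $h$ components of $Y$ linearly to maps $Y_u:X\to K$ for $u\in\mathcal U$. For $s=\gamma^a\tau^b$, Lemma 6 lets us define a linear map $y_s:\mathcal VX\to K$ by
$$y_s(u(x))=\tau^{-b}(Y_{su}(x))\qquad(u\in\mathcal V,\ x\in X).$$
Compute the $K$-space $\mathcal Q$ of all tuples $(Q_0,(Q_s)_{s\in\mathcal S})$ over $K[\tau]$ such that $\deg Q_0<D$, $\deg Q_s\le D-k$, and
$$Q_0(z)+\sum_sQ_s(y_s(z))=0\qquad\text{for all }z\in\mathcal VX .$$

Suppose $\operatorname{rk}(Y-C_f)\le t$. Then $y_s=f^{(s)}$ on $\mathcal V\ker(Y-C_f)$, which has dimension at least $D$. By (F1),
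$$Q_0+\sum_sQ_sf^{(s)}=0\qquad\text{for every tuple in }\mathcal Q.\tag{3}$$
This is a system of affine equations over $F$ for $f$. We show that its solution space has dimension less than $L$.

Since $t<L(\Delta-t)$, (F2) gives
$$\dim_K\mathcal Q\ \ge\ |\mathcal S|\,v(\Delta-t)-tv\ >\ (|\mathcal S|-L)\,v(\Delta-t).$$
The row $(Q_s)_s$ determines $Q_0$, by (F1) and $D\le nv$. Let $r$ be the dimension of the left $\mathbb D$-span of all these rows. Projection of that span onto some $r$ coordinates is injective, so $\dim_K\mathcal Q\le r\,v(\Delta-t)$. Hence $r>|\mathcal S|-L$, and the common right kernel of the rows has $\mathbb D$-dimension less than $L$.

By Lemma 7, $L$ solutions of the homogeneous version of (3) that are independent over $F$ would give $L$ independent columns in this kernel. So (3) has at most $q^{L-1}$ solutions. The decoder enumerates them and tests each one. This proves Theorem 1. ∎

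## 5. Proof of Theorem 2 and Corollary 3

The decoders in [GX, GWX, XY] interpolate once and then prune. We alternate the two steps. Each round reveals more of the error, so the next round needs fewer parity checks per coefficient.

Let $K=\mathbb F_{q^n}$ and $t=\lfloor\rho n\rfloor$, with $n$ large. By (F1), every $F$-linear map $G:K\to K^c$ has a unique expression
$$G=\sum_{l=0}^{n-1}G_l\tau^l,\qquad G_l\in K^c.$$
Its *prefix of length $p$* is $(G_0,\dots,G_{p-1})$. For $1\le s\le c$, put
$$p_s=\min\{n,\ t+\lfloor t/s\rfloor\}.$$

### 5.1 What a prefix reveals

**Lemma 9.** Suppose $p_s<n$. Given a prefix of length $p_s$, one can efficiently either certify that no map of rank at most $t$ has this prefix, or compute an $F$-space $\mathcal M$ of maps and a $K$-subspace $V\subseteq K^c$ such that:

1. $\mathcal M$ contains every map of rank at most $t$ with this prefix;
2. $\mathcal M$ is closed under precomposition with multiplication by elements of $K$;
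3. if $G\in\mathcal M$, $l\ge p_s$ and $G_0=\dots=G_{l-1}=0$, then $G_l\in V$;
4. $\dim_KV<s$.

*Proof.* Let $D=\lfloor t/s\rfloor+1$. Consider operators $Q=\sum_{j<D}\tau^jQ_j$, where the $Q_j\in K^{1\times c}$ are rows. The coefficients of the map $QG:K\to K$ are
$$(QG)_l=\sum_{j<D}(Q_jG_{l-j})^{q^j},\tag{4}$$
with indices modulo $n$. The $t$ coefficients with $D-1\le l<p_s$ depend only on the prefix of $G$. Let $\mathcal Q$ be the left $K$-space of those $Q$ for which these coefficients vanish on the given prefix. Define
$$\mathcal M=\{G:QG=0\text{ for all }Q\in\mathcal Q\},\qquad P=\{Q_0:Q\in\mathcal Q\},\qquad V=P^\perp .$$
Property 2 is clear, and property 3 follows from (4).

Suppose $E$ has the given prefix and rank at most $t$. For $Q\in\mathcal Q$, the map $QE$ has $t$ consecutive zero coefficients. After composition with a power of $\tau$, it is represented by a polynomial of degree less than $n-t$. Its kernel has dimension at least $n-t$, so $QE=0$ by (F1). This proves property 1.

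It also shows that $\mathcal Q$ consists exactly of the $Q$ of degree less than $D$ that vanish on the image of $E$. By (F2), $\dim_K\mathcal Q\ge cD-t$.

If $Q\in\mathcal Q$ and $Q_0=\dots=Q_{j-1}=0$, then $\tau^{-j}Q$ also vanishes on that image, so $Q_j\in P$. Applying (F3) over $F$ gives $\dim_K\mathcal Q\le D\dim_KP$. Hence $\dim_KV\le t/D<s$. If property 4 fails, then no such $E$ exists. ∎

### 5.2 Two known pruning tools

The next two lemmas are the subspace design of Guruswami and Kopparty [GK] and the linearized form [GWX] of the evasive varieties of Dvir and Lovett [DL]. Their combination is due to [GWX]. We include short proofs.

Choose $\omega\in K^*$ of multiplicative order greater than $2cn$. At most $(2cn)^2$ elements fail this test, so $\omega$ can be found by search. Identify $K^c$ with the polynomials $g\in K[T]$ of degree less than $c$. For $0\le l<n$ and $r\le2c$, let
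$$\mathcal H_{l,r}=\{g:\ g(\omega^{2cl+j})=0\text{ for }0\le j<r\}.$$

**Lemma 10.** If $V\subseteq K^c$ has $K$-dimension $u\le r$, then
$$\sum_l\dim_K(V\cap\mathcal H_{l,r})\le\frac{u(c-1)}{r-u+1}.$$

*Proof.* Assume $u\ge1$. Take a basis $g_0,\dots,g_{u-1}$ of $V$ consisting of monic polynomials of distinct degrees $d_i$. The determinant of $(g_i(\omega^jT))_{0\le i,j<u}$ has degree at most $u(c-1)$. It is nonzero, because its leading coefficient is the Vandermonde determinant of the $\omega^{d_i}$.

At each point $T=\omega^{2cl+j}$ with $0\le j\le r-u$, the matrix has corank at least $\dim(V\cap\mathcal H_{l,r})$. The determinant vanishes there to at least that order. All these points are distinct, and the bound follows. ∎

For $r\le B\le2cn$, define the $F$-subspace
$$\mathcal E_{B,r}=\Bigl\{x\in K^B:\ \sum_{j=0}^{B-1}\omega^{ij}x_j^{q^j}=0\text{ for }0\le i<r\Bigr\}.$$

**Lemma 11.** If $U\subseteq(K^B)^g$ has $K$-dimension $u\le r$, then $\dim_F\bigl(U\cap(\mathcal E_{B,r})^g\bigr)\le Bu$.

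*Proof.* By (F3), it suffices to treat $g=1$. Let $J$ be the set of $j$ for which the coordinate $x_j$, restricted to $U$, is not a $K$-combination of later coordinates. Then $|J|=u$. On $U$, every other $x_j$ is a combination of the $x_{j'}$ with $j'\in J$ and $j'>j$.

Let $T=U\cap\mathcal E_{B,r}$. Let $\Psi$ be the $K$-span of the functions $x_j^{q^e}$ on $T$, for $j\in J$ and $0\le e<j$. By the previous paragraph, $x_j^{q^j}\in\Psi$ for $j\notin J$. The first $u$ defining equations form a Vandermonde system for the remaining $x_j^{q^j}$, so these lie in $\Psi$ too.

Thus $\Psi$ is closed under $q$-th powers and contains all coordinates. By (F1), $\Psi=\operatorname{Hom}_F(T,K)$. Hence $\dim_FT=\dim_K\Psi\le Bu$. ∎

### 5.3 The decoder

Both codes will require an initial prefix of the codeword to vanish. They then impose linear constraints on successive windows of coefficients $p_s\le l<p_{s'}$, where $s'<s$ and the last window ends at $p_1$.

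Given $Y=C+E$, the decoder maintains candidates for a prefix of $E$. The initial prefix of $E$ equals that of $Y$. To process a window, apply Lemma 9 to each candidate of length $p_s<n$. Unless the candidate is rejected, list all its extensions to length $p_{s'}$ that come from some $G\in\mathcal M$ for which $Y-G$ satisfies the constraints of this window. By property 1, the prefix of every error of rank at most $t$ survives.

These extensions, if any exist, form an affine space computable by linear algebra. Its direction space $\mathcal T$ consists of the windows of those $G\in\mathcal M$ that have zero prefix and satisfy the window constraints. Each candidate therefore has at most $q^{\dim_F\mathcal T}$ extensions.

At length $p_1$, Lemma 9 has $V=0$, so each candidate has at most one completion in $\mathcal M$. A candidate of length $n$ is already complete. Finally, the decoder tests each completed candidate.

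It remains to specify the constraints and bound $\dim_F\mathcal T$. A *check* will mean an $F$-linear equation with values in $K$. Each check costs at most $1/(cn)$ in rate.

### 5.4 Proof of part (a)

Let $B=\lceil2c^2/\eta\rceil$. Require $C_l=0$ for $l<p_c$. For $s=c,\dots,2$, impose two conditions on the window $p_s\le l<p_{s-1}$:

- $C_l\in\mathcal H_{l,s-1}$ for every $l$ in the window.
- Concatenate the vectors $\tau^{-l}(C_l)$, pad with zeros, and cut the result into blocks of length $B$. Every block must lie in $\mathcal E_{B,c^2}$.

The zero prefix and the first condition put $\#\{s:l<p_s\}$ checks on $C_l$, for a total of $\sum_sp_s$. The second condition uses at most $c^2(cn/B+c)$ checks, which costs at most $\eta$ in rate for large $n$. This gives the stated rate.

Consider the direction space when only the first condition is imposed. Precomposition with $\theta\in K$ multiplies every $\tau^{-l}(G_l)$ by $\theta$. By property 2, the direction space is therefore $K$-linear in these coordinates. By properties 3 and 4, (F3) and Lemma 10, its $K$-dimension is at most
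$$\sum_l\dim_K(V\cap\mathcal H_{l,s-1})\le c^2 .$$
Once the second condition is imposed, Lemma 11 gives $\dim_F\mathcal T\le Bc^2$. There are $c-1$ windows, so there are at most $q^{Bc^3}$ candidates. ∎

### 5.5 Proof of part (b)

Let $s_0$ be the largest power of two not exceeding $c$. Require $C_l=0$ for $l<p_{s_0}$. For $s=s_0,s_0/2,\dots,2$, require
$$C_l\in\mathcal H_{l,2s}\cap\mathcal E_{c,s}\qquad(p_s\le l<p_{s/2}).$$
This window has length at most $t/s+1$. The total number of checks is thus at most
$$c\Bigl(t+\frac t{s_0}\Bigr)+\sum_s3s\Bigl(\frac ts+1\Bigr)\le ct+2t+3t\log_2c+6c ,$$
which gives the stated rate.

By properties 3 and 4, (F3), and Lemmas 11 and 10,
$$\dim_F\mathcal T\le\sum_l\dim_F(V\cap\mathcal H_{l,2s}\cap\mathcal E_{c,s})\le c\sum_l\dim_K(V\cap\mathcal H_{l,2s})\le c^2 .$$
There are at most $\log_2c$ windows, so there are at most $q^{c^2\log_2c}$ candidates. ∎

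### 5.6 Proof of Corollary 3

Apply part (b) with $\rho=1-R-\varepsilon$. A suitable $c=O(\varepsilon^{-1}\log(2/\varepsilon))$ gives rate at least $R+2\varepsilon/3$ and list size $L_0=q^{c^2\log_2c}$. This proves the explicit statement.

For the Monte Carlo statement, identify the code with $F^\kappa\oplus F^a$, where $a=\lceil\varepsilon nm/2\rceil$. Let $L=\lceil2/\varepsilon\rceil$. Choose $\varphi:F^\kappa\to F^a$ with uniform, $(L+1)$-wise independent values. For example, truncate a random polynomial of degree at most $L$ over $\mathbb F_{q^{\max(\kappa,a)}}$. Keep the codewords $(x,\varphi(x))$. For large $n$, the rate is at least $R$.

Any $L+1$ distinct codewords are all kept with probability at most $q^{-a(L+1)}$. There are $q^{nm}$ received words. So the probability that some list keeps more than $L$ codewords is at most
$$q^{nm}L_0^{L+1}q^{-a(L+1)}\le L_0^{L+1}q^{-\varepsilon nm/2}=o(1).$$
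To decode, run the decoder of part (b) and filter its output. ∎

## 6. Proof of Theorem 4

We place a square code and a code of aspect ratio 2 on the diagonal, both carrying the same message. A dimension count shows that at least one of the two can be decoded.

**Construction.** Let $n_1=2n-m$, $n_2=m-n$ and $K_i=\mathbb F_{q^{n_i}}$. Write $K_2=F(\gamma)$. Call
$$f=\sum_{j<k}\tau^jw_j\in K_2[\tau]$$
*admissible* if $w_{2i+1}=w_{2i}^q$ for all $i$. The admissible polynomials form an $F$-space of dimension $kn_2/2$.

Fix two injective linear maps on the message space $F^{k\mu/2}$. The first produces $g\in K_1[\tau]$ of degree less than $k$, and the second produces an admissible $f$. The codeword is
$$C:K_1\oplus K_2\to K_1\oplus K_2^2,\qquad(x_1,x_2)\mapsto\bigl(g(x_1),\,f(x_2),\,f(\gamma x_2)\bigr).$$
The domain has dimension $n$ and the target has dimension $m$. By (F1), nonzero codewords have rank at least $n-2k+2$.

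**Splitting the received word.** Write $Y=(Y',Y'')$, with components in $K_1$ and $K_2^2$. Define
$$W_1=\{(x_1,Y'(x_1,0)):\ Y''(x_1,0)=0\},\qquad W_2=\{(x_2,Y''(x_1,x_2)):\ x_i\in K_i\},$$
and let $e_i=\dim W_i$. The kernel of $(x_1,x_2)\mapsto(x_2,Y''(x_1,x_2))$ is isomorphic to $W_1$. Hence $e_1+e_2=n$ and $e_1\le n_1$. Put
$$D_1=\Bigl\lfloor\frac{e_1+k-1}2\Bigr\rfloor+1,\qquad D_2=\Bigl\lfloor\frac{e_2+2(k-1)}3\Bigr\rfloor+1 .$$

Suppose $\operatorname{rk}(Y-C)\le t$, where $t=(2n+m-7k)/6$. Let $A=\ker(Y-C)$, let $A_1=A\cap K_1$, and let $A_2$ be the projection of $A$ to $K_2$. Then $W_1$ contains $(x,g(x))$ for $x\in A_1$, and $W_2$ contains $(x,f(x),f(\gamma x))$ for $x\in A_2$.

We have $\dim A_1\ge D_1$ or $\dim A_2\ge D_2$. Otherwise
$$\dim A\le\frac{e_1}2+\frac{n-e_1}3+\frac{7(k-1)}6<\frac n3+\frac{n_1}6+\frac{7k}6=n-t ,$$
which contradicts $\operatorname{rk}(Y-C)\le t$.

**Interpolation.** For $s=1,2$, find a nonzero row $(Q_0,\dots,Q_s)$ over $K_s[\tau]$ that vanishes on $W_s$, with $\deg Q_0<D_s$ and all other degrees at most $D_s-k$. It exists by (F2), since $D_s+s(D_s-k+1)>e_s$. For $s=1$ this is the interpolation of [KK], and for $s=2$ it is that of [MV].

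*Case $\dim A_1\ge D_1$.* By (F1), $Q_0+Q_1g=0$. This forces $Q_1\ne0$, so it determines $g$. At most one codeword arises in this way.

*Case $\dim A_2\ge D_2$.* By (F1), $Q_0+Q_1f+Q_2f\gamma=0$, which forces $(Q_1,Q_2)\neq0$. We show that the admissible solutions lie on an affine line over $F$.

Consider the homogeneous equation $Q_1f+Q_2f\gamma=0$. After cancelling a power of $\tau$ on the left, we may assume that the constant terms $a,b$ of $Q_1,Q_2$ are not both zero. If $j$ is the lowest exponent in a nonzero solution $f$, then $a+b\gamma^{q^j}=0$. At most one $j<k$ satisfies this. By (F3), the solutions form a right $K_2$-space of dimension at most one.

Suppose $f\ne0$ and $f\theta$ are both admissible, where $\theta\in K_2$. Some $w_{2i}$ is nonzero, and $w_{2i}^q\theta=(w_{2i}\theta)^q$. Hence $\theta\in F$, which proves the claim.

**The list.** The two cases give at most $q+1$ candidates, all found by linear algebra, and the decoder tests each. Suppose three codewords on the line of the second case were within distance $t$ of $Y$. Lemma 5 would give $3t\ge2(n-2k+2)$, that is, $k\ge n_1+8$. This contradicts $k\le n_1$. The list therefore has size at most $1+2=3$. ∎

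## References

- [CZ] Y. Chen, Z. Zhang. Explicit folded Reed–Solomon and multiplicity codes achieve relaxed generalized Singleton bounds. STOC 2025.
- [D] Y. Ding. On list-decodability of random rank metric codes. arXiv:1401.2693.
- [DL] Z. Dvir, S. Lovett. Subspace evasive sets. STOC 2012.
- [GK] V. Guruswami, S. Kopparty. Explicit subspace designs. FOCS 2013.
- [GWX] V. Guruswami, C. Wang, C. Xing. Explicit list-decodable rank-metric and subspace codes via subspace designs. IEEE Trans. Inf. Theory, 2016. See also V. Guruswami, C. Wang, arXiv:1311.7084.
- [GX] V. Guruswami, C. Xing. List decoding Reed–Solomon, algebraic-geometric, and Gabidulin subcodes up to the Singleton bound. STOC 2013.
- [GXYZ] Z. Guo, C. Xing, C. Yuan, Z. Zhang. Random Gabidulin codes achieve list decoding capacity in the rank metric, FOCS 2024; and Gabidulin codes achieve list decoding capacity with an order-optimal column-to-row ratio, RANDOM 2025.
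- [KK] R. Koetter, F. Kschischang. Coding for errors and erasures in random network coding. IEEE Trans. Inf. Theory, 2008.
- [LXY] S. Liu, C. Xing, C. Yuan. List decoding of rank-metric codes with row-to-column ratio bigger than 1/2. ICALP 2023.
- [MV] H. Mahdavifar, A. Vardy. List-decoding of subspace codes and rank-metric codes up to Singleton bound. arXiv:1202.0866.
- [O] O. Ore. Theory of non-commutative polynomials. Ann. of Math., 1933.
- [RG] Random Gabidulin codes achieve list decoding capacity over arbitrary base fields. arXiv:2612.01276.
- [Sh] V. Shoup. New algorithms for finding irreducible polynomials over finite fields. Math. Comp., 1990.
- [ST] C. Shangguan, I. Tamo. Combinatorial list-decoding of Reed–Solomon codes beyond the Johnson radius. STOC 2020.
- [XY] C. Xing, C. Yuan. A new class of rank-metric codes and their list decoding beyond the unique decoding radius. arXiv:1509.07337.
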